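\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\eps{\varepsilon}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\M{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Higher derivatives of random polynomials]
{Zeros of higher derivatives of random polynomials:\\ a short proof by Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Lee and Reddy proved that if the zeros of a polynomial are sampled independently from an arbitrary probability measure $\mu$ on $\C$, then the empirical measure of the zeros of any fixed derivative tends to $\mu$ in probability as the degree grows. We give a short, self-contained proof. The usual anti-concentration argument is replaced by the fact that linearly independent polynomials have a non-zero Wronskian, and tightness comes from comparing a potential at two points. As an application, we extend the theorem to independent zeros with different laws, again without moment assumptions.
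\end{abstract}

\maketitle

\section{Introduction}

By the Gauss--Lucas theorem, differentiation keeps the zeros of a polynomial inside their convex hull. It can still change their distribution completely: all the zeros of $z^n-1$ lie on the unit circle, and all its critical points lie at the origin.

Pemantle and Rivin \cite{PR} conjectured that no such collapse occurs when the zeros are i.i.d.\ with law $\mu$, and proved this for $\mu$ of finite $1$-energy. Subramanian \cite{Su} treated measures on the unit circle, and Kabluchko \cite{Ka} proved the full conjecture. Derivatives of fixed order $k$ were handled by Cheung, Ng, Tsai and Yam \cite{CNTY} on the circle, and by Byun, Lee and Reddy \cite{BLR} for every $\mu$.

Stronger conclusions have been obtained since. Almost sure convergence is due to Angst, Malicet and Poly \cite{AMP} for $k=1$ and to Michelen and Vu \cite{MV2} for fixed $k$. Slowly growing $k$ was allowed in \cite{MV1}, and Angst, Nguyen and Poly \cite{ANP} reached $k=o(n/\log n)$ for a large class of measures. A recent preprint of Zhu \cite{Zh} obtains almost sure convergence for all $\mu$ and all $k=o(n)$.

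The main difficulty is to show that the ratio of the $k$-th derivative to the polynomial is rarely exponentially small. In \cite{BLR} this is done by separating the atoms of $\mu$ from the rest and inducting on $k$, starting from Kabluchko's estimate, which rests on a concentration function inequality. The proof in \cite{MV1} uses the Meka--Nguyen--Vu theorem. The note \cite{MV2} combines decoupling, a multidimensional small ball inequality, and a comparison principle from \cite{AMP} involving M\"obius transformations. The recursion in \cite{ANP} is short, but assumes that a part of $\mu$ has positive local dimension. The proof in \cite{Zh} uses polar sets, compactness of subharmonic functions, and the inequalities of Warren and Vapnik--Chervonenkis.

The purpose of this note is to prove the theorem of Byun, Lee and Reddy with none of these tools. There is no induction on $k$, the case $k=1$ is not assumed, and atoms need no separate treatment. The only anti-concentration fact we use is that the largest atom of the binomial law $\mathrm{Bin}(\ell,p)$, $0<p<1$, tends to $0$ as $\ell\to\infty$.

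\subsection{Symbols and notation}
We write $\D_r=\{z:|z|<r\}$, and $dm$ for area measure. For a non-constant polynomial $P$, the zeros listed with multiplicity form $\mathcal Z(P)$, and $\M(P)=\frac1{\deg P}\sum_{w\in\mathcal Z(P)}\delta_w$. Probability measures on $\C$ carry the weak topology. It is generated by countably many test functions in $C_c^\infty(\C)$, so $\nu_n\to\mu$ in probability as soon as $\int f\,d\nu_n\to\int f\,d\mu$ in probability for each $f\in C_c^\infty(\C)$. Statements from \cite{BLR} are numbered as in its arXiv version of January 2018.

\subsection{Results}
Our main object is the following theorem, proved in Sections~\ref{s:outline}--\ref{s:small}.

\begin{thm}[{\cite[Theorem 1.1]{BLR}}]\label{t:iid}
Let $\mu$ be any probability measure on $\C$, let $z_1,z_2,\dots$ be i.i.d.\ with law $\mu$, and put $P_n(z)=\prod_{i=1}^n(z-z_i)$. For every $k\in\N$, we have $\M(P_n^{(k)})\to\mu$ in probability.
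\end{thm}

A few more lines, in Section~\ref{s:indep}, show that the zeros need not have a common law.

\begin{thm}\label{t:indep}
Let $z_1,z_2,\dots$ be independent complex random variables, let $(z_i')$ be an independent copy of this sequence, and assume that
\begin{equation}\label{e:random}
\sum_{i\ge1}\P(z_i\ne z_i')=\infty .
\end{equation}
Put $P_n(z)=\prod_{i=1}^n(z-z_i)$. If $\M(P_n)$ converges in probability to a deterministic probability measure $\mu$, then so does $\M(P_n^{(k)})$, for every $k\in\N$.
\end{thm}

This covers the model in which each zero is picked from two given numbers by a fair coin, studied in \cite{Re} and \cite[Theorem 1.2]{BLR}. It removes the assumption made there that the averages of $\log_+|z_i|$ stay bounded. Condition \eqref{e:random} cannot be dropped: the van der Corput sequence on the unit circle is equidistributed, yet gives $P_n(z)=z^n-1$ whenever $n$ is a power of $2$.

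We do not treat the triangular array, added or removed zero, and Coulomb gas models of \cite{BLR}, and we do not recover the later results on almost sure convergence or growing $k$.

\section{Outline of method}\label{s:outline}

Like \cite{Ka} and \cite{BLR}, we start from Green's formula. Fix $k\in\N$ and $f\in C_c^\infty(\C)$, and choose $r$ so that $\D_r$ contains the support of $f$. For $n>k$ put
\[
L_n=\frac{P_n^{(k)}}{P_n},\qquad h_n=\frac1n\log|L_n| .
\]
Let $Z,Z'$ be uniform points of $\D_r$, independent of each other and of the $z_i$. Almost surely, neither is a zero of $P_nP_n^{(k)}$. We shall prove that for every $\eps>0$,
\begin{gather}
\P\big(|L_n(Z)|>e^{\eps n}\big)\to0, \label{e:large}\\
\sup_{n>k}\E\,|h_n(Z)-h_n(Z')|^2<\infty, \label{e:tight}\\
\P\big(|L_n(Z)|<e^{-\eps n}\big)\to0. \label{e:small}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{t:iid} from \eqref{e:large}--\eqref{e:small}]
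By \eqref{e:large} and \eqref{e:small}, both $h_n(Z)$ and $h_n(Z')$ tend to $0$ in probability. By \eqref{e:tight} their difference is uniformly integrable, so $\E|h_n(Z)-h_n(Z')|\to0$. Since $\Delta\log|\cdot-w|=2\pi\delta_w$ and $\int\Delta f\,dm=0$,
\[
\frac{n-k}{n}\int f\,d\M(P_n^{(k)})-\int f\,d\M(P_n)
=\frac1{2\pi}\int_{\D_r}\big(h_n(z)-h_n(Z')\big)\Delta f(z)\,dm(z).
\]
The expected modulus of the right side is at most $\frac{r^2}{2}\|\Delta f\|_\infty\,\E|h_n(Z)-h_n(Z')|$, which tends to $0$. Finally, $\int f\,d\M(P_n)\to\int f\,d\mu$ in probability by the law of large numbers.
\end{proof}

\section{Controlling large values of $L_n$ and tightness}\label{s:large}

The two lemmas of this section hold for any joint law of the zeros, because they use only the randomness of $Z$ and $Z'$. The first is standard; compare \cite[Lemma 3.1]{BLR} and \cite[Lemma 2.1]{Zh}.

\begin{lem}\label{l:large}
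Estimate \eqref{e:large} holds.
\end{lem}

\begin{proof}
The product rule gives $|L_n(Z)|^{1/k}\le\sum_{i=1}^n|Z-z_i|^{-1}$. For every $w\in\C$,
\[
\E\,\frac1{|Z-w|}\le\frac1r+\frac1{\pi r^2}\int_{\D_r}\frac{dm(z)}{|z|}=\frac3r .
\]
By Markov's inequality, the probability in \eqref{e:large} is at most $(3n/r)e^{-\eps n/k}$.
\end{proof}

The second lemma is the reason for subtracting $h_n(Z')$. To control $h_n$ itself, \cite{Ka} uses the Poisson--Jensen formula and \cite[Lemma 3.2]{BLR} assumes bounded averages of $\log_+|z_i|$. In the difference, distant zeros are harmless.

\begin{lem}\label{l:tight}
Estimate \eqref{e:tight} holds.
\end{lem}

\begin{proof}
For $w\in\C$ let $X_w=\log|Z-w|-\log|Z'-w|$. If $|w|\ge2r$, then $|X_w|\le\log3$. If $|w|<2r$, then $\E X_w^2\le\frac4{\pi r^2}\int_{\D_{3r}}\log^2|z|\,dm(z)$. Hence $C:=\sup_w\|X_w\|_{L^2}$ is finite. Now
\[
h_n(Z)-h_n(Z')=\frac1n\sum_{w\in\mathcal Z(P_n^{(k)})}X_w-\frac1n\sum_{w\in\mathcal Z(P_n)}X_w ,
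\]
and conditionally on $P_n$ this has $L^2$ norm at most $2C$, by the triangle inequality.
\end{proof}

\section{Controlling small values of $L_n$}\label{s:small}

For a fixed polynomial $Q\ne0$, the equation $(AQ)^{(k)}=0$ has at most $k$ linearly independent solutions $A$. The next lemma is an approximate version of this fact at a single point. What matters is that $c$ does not depend on $Q$.

\begin{lem}\label{l:wronski}
Let $\ell\ge k$ and let $A_0,\dots,A_\ell$ be linearly independent polynomials. For all but finitely many $z\in\C$ there is $c>0$ such that, for every polynomial $Q$, at most $k$ indices $j$ satisfy
\begin{equation}\label{e:bad}
\big|(A_jQ)^{(k)}(z)\big|<c\,\big|(A_jQ)(z)\big| .
\end{equation}
\end{lem}

\begin{proof}
The Wronskian of $k+1$ linearly independent polynomials is a non-zero polynomial. (This is classical, see \cite{BD}: after a change of basis they are monic of degrees $d_0<\dots<d_k$, and the Wronskian then has leading coefficient $\prod_{i<j}(d_j-d_i)$.) So for all but finitely many $z$, any $k+1$ of the vectors
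\[
v_j=\big(A_j(z),A_j'(z),\dots,A_j^{(k)}(z)\big),\qquad 0\le j\le\ell,
\]
form a basis of $\C^{k+1}$. Fix such a $z$. By the Leibniz rule,
\[
(A_jQ)^{(k)}(z)=v_j\cdot q,\qquad\text{where }q_i=\binom ki Q^{(k-i)}(z),\quad 0\le i\le k .
\]
For any set $J$ of $k+1$ indices, write $(0,\dots,0,1)=\sum_{j\in J}\lambda_jv_j$, with coefficients that do not depend on $Q$. Pairing with $q$ gives
\[
Q(z)=\sum_{j\in J}\lambda_j\,(A_jQ)^{(k)}(z).
\]
If \eqref{e:bad} holds for all $j\in J$, then $Q(z)\ne0$ and $1\le c\sum_{j\in J}|\lambda_jA_j(z)|$. For small enough $c$, this is false for each of the finitely many sets $J$.
\end{proof}

We now realize the product of the first $\ell$ factors of $P_n$ as a random member of a linearly independent family.

\begin{lem}\label{l:small}
In the setting of Theorem~\ref{t:iid}, estimate \eqref{e:small} holds.
\end{lem}

\begin{proof}
If $\mu=\delta_a$, then $|L_n(Z)|\ge(r+|a|)^{-k}$ and we are done. Otherwise pick a Borel set $B$ with $0<p:=\mu(B)<1$, and fix $\ell\ge k$. Take $a_1,\dots,a_\ell\in B$ with law $\mu(\,\cdot\mid B)$, take $b_1,\dots,b_\ell\notin B$ with law $\mu(\,\cdot\mid B^c)$, and take $N$ with law $\mathrm{Bin}(\ell,p)$, all independent of each other, of $Z$ and of the $z_i$. Put
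\begin{equation}\label{e:chain}
A_j(z)=\prod_{i=1}^{j}(z-a_i)\prod_{i=j+1}^{\ell}(z-b_i),\qquad 0\le j\le\ell .
\end{equation}
For $j<\ell$, the product $\prod_{i=1}^{j+1}(z-a_i)$ divides $A_{j+1},\dots,A_\ell$ but not $A_j$, because no $b_i$ equals $a_{j+1}$. Hence $A_0,\dots,A_\ell$ are linearly independent.

Sorting $z_1,\dots,z_\ell$ according to whether they lie in $B$ shows that $P_\ell$ has the law of $A_N$. So for $n>\ell$, with $Q_n(z)=\prod_{i=\ell+1}^n(z-z_i)$, the pair $(P_n,Z)$ has the law of $(A_NQ_n,Z)$. Define
\[
J_n=\Big\{0\le j\le\ell:\ \big|(A_jQ_n)^{(k)}(Z)\big|<e^{-\eps n}\big|(A_jQ_n)(Z)\big|\Big\}.
\]
The $A_j$ do not depend on $n$, and $Z$ almost surely avoids their exceptional set in Lemma~\ref{l:wronski}. Thus almost surely $|J_n|\le k$ for all large $n$. Since $|J_n|\le\ell+1$ always, Fatou's lemma gives $\limsup_n\E|J_n|\le k$. As $N$ is independent of $J_n$,
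\[
\limsup_{n\to\infty}\P\big(|L_n(Z)|<e^{-\eps n}\big)
=\limsup_{n\to\infty}\P(N\in J_n)
\le k\max_j\binom\ell jp^j(1-p)^{\ell-j}.
\]
The right side is $O(\ell^{-1/2})$ by Stirling's formula. Let $\ell\to\infty$.
\end{proof}

Theorem~\ref{t:iid} is now proved.

\smallskip
Parts of this argument have precedents. Using only $\ell$ of the zeros, and sending $\ell$ to infinity after $n$, comes from \cite{BLR}. Splitting a law in two by a Bernoulli variable is a classical device, applied to this problem in \cite{MV1}. Bounding a probability by counting the bad members of a chain is the idea behind Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Er} and Lubell's proof of Sperner's theorem \cite{Lu}. Zhu \cite[Section 3]{Zh} also exploits the fact that $d^k/dz^k$ has a $k$-dimensional kernel, in his case to bound a shatter function. We have not seen Lemma~\ref{l:wronski}, or the linear independence of \eqref{e:chain}, used for this problem before.

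\section{Application to independent zeros with different laws}\label{s:indep}

\begin{proof}[Proof of Theorem~\ref{t:indep}]
Sections~\ref{s:outline} and~\ref{s:large} apply, with the assumed convergence of $\M(P_n)$ in place of the law of large numbers. It remains to check \eqref{e:small}.

Choosing between $z_i$ and $z_i'$ by independent fair coins produces a sequence with the law of $(z_i)$. By \eqref{e:random} and the second Borel--Cantelli lemma, almost surely $z_i\neq z_i'$ infinitely often. Conditioning on both sequences and using dominated convergence, we may therefore assume that each $z_i$ is picked by a fair coin from a deterministic pair, and that infinitely many of the pairs have distinct entries.

Fix $\ell\ge k$ and take $2\ell$ pairs with distinct entries. A uniformly random subset of their union contains exactly one entry of a given pair with probability $1/2$. Hence some set $B$ contains exactly one entry of each of $\ell$ of the pairs. List these $\ell$ pairs in uniformly random order as $(a_1,b_1),\dots,(a_\ell,b_\ell)$, with $a_i\in B$ and $b_i\notin B$. Let $N$ have law $\mathrm{Bin}(\ell,1/2)$. We take the order and $N$ independent of each other and of everything else.

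The first $N$ pairs of the list form a uniformly random subset of the $\ell$ pairs. So $A_N$, defined by \eqref{e:chain}, has the law of the product of the corresponding $\ell$ factors $z-z_i$. For large $n$, let $Q_n$ be the product of the remaining factors of $P_n$. The proof of Lemma~\ref{l:small} now applies with $p=1/2$.
\end{proof}

\section{Questions}

\begin{enumerate}
\item We made no attempt to estimate the constant $c$ in Lemma~\ref{l:wronski}. Can lower bounds for the Wronskians of the family \eqref{e:chain}, with $k$ and $\ell$ growing, give a comparably short proof in the range $k=o(n)$ of \cite{Zh}?
\item Suppose that $\M(P_n)\to\mu$ almost surely in Theorem~\ref{t:indep}. What quantitative form of \eqref{e:random} guarantees almost sure convergence of $\M(P_n^{(k)})$?
\end{enumerate}

\end{document}
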